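\documentclass[aps,pre,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}
\begin{document}

\title{Interaction Law and Bound Pairs of Pulses in a Model for Binary-Mixture Convection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two counterpropagating pulses in binary-mixture convection can stay bound against their own drift if they touch with their tails, but not if they touch with their heads. Simulations of extended Ginzburg-Landau equations have traced this to a concentration mode. Here the effect is proved for weak coupling to that mode. The distance between the pulses is shown to obey a single first-order equation, whose force satisfies a sum rule. As a result, a mode that slows down a stable pulse binds tail-to-tail pairs if the cross-coupling is small enough, whatever the dispersion. For an explicit family of pulses all bound pairs and the outcomes of slow collisions are determined. For cross-coupling of arbitrary strength the range of binding is found to follow a power law with a logarithmic correction.
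\end{abstract}
\maketitle

Convection in a binary liquid mixture need not fill the container. Near onset it often takes the form of localized packets of traveling waves, or pulses, which keep their shape and drift slowly through the quiescent fluid \cite{MoFi87,NiAh90,Ko91}. The complex Ginzburg-Landau equation (CGL) has stable solutions of this kind \cite{ThFa88,Ka98,KaSa98}, but they drift far too fast. Riecke attributed the discrepancy to slow mass diffusion and derived extended Ginzburg-Landau equations (ECGL), which retain a concentration mode \cite{Ri92}. Single pulses of these equations have been studied in detail \cite{HeRi95,RiRa95,Ri96}.

Pairs of counterpropagating pulses were investigated in experiments by Kolodner \cite{Ko91a}. In the terminology of \cite{Ri95}, the waves in a pulse run from its tail to its head, and a pair is called HH or TT according to the ends that face each other. HH-pairs were seen to persist only if the drift presses the pulses together. TT-pairs also survive a weak outward drift, so their pulses must attract each other. Two coupled CGL cannot distinguish the orientations.

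Riecke \cite{Ri95} found this attraction in simulations of the ECGL, for one set of coefficients and two values of the diffusivity of the concentration mode. A single pulse reverses its drift at a group velocity $s_0$, whereas TT-pairs persisted up to a larger value $s_{max}$. He also argued that the mode can only add to the repulsion in HH-pairs. Later studies of collisions, within the ECGL \cite{IiNi05,IiNi09} and the hydrodynamic equations \cite{TaSm12,WaIi12}, have been numerical as well. Formal perturbation theories exist for coupled solitons without a concentration mode \cite{Ma92,Vl26}, and there are general rigorous reductions for widely separated pulses \cite{Ei02,ZeMi09}. I know of no derivation of the interaction between pulses of the ECGL, and of no proof that their bound pairs exist or are stable.

In this communication I give both, assuming that the coupling to the concentration mode is weak. Theorem~\ref{t:law} reduces the motion of a pair to one equation for its distance. Theorem~\ref{t:bind} shows, for any stable pulse, that binding is tied to the slow-down of a single pulse. Theorem~\ref{t:all} verifies the hypotheses for explicit coefficients and gives the complete bifurcation diagram, including overlapping pulses. Theorem~\ref{t:strong} allows strong cross-coupling and determines $s_{max}-s_0$. The analysis also yields coefficients for which the concentration mode binds HH-pairs against their drift.

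I consider the model of \cite{Ri95} on the real line,
\begin{align}
\partial_tA+s\partial_xA&=d\partial_x^2A+\bigl(N(|A|^2)+fC+g|B|^2\bigr)A,\label{e:A}\\
\partial_tB-s\partial_xB&=d\partial_x^2B+\bigl(N(|B|^2)+fC+g|A|^2\bigr)B,\label{e:B}\\
\partial_tC&=\delta\partial_x^2C-\alpha C+\partial_x(|A|^2-|B|^2),\label{e:C}
\end{align}
with $N(\rho)=a+c\rho+p\rho^2$. The amplitude $B$ of the left-traveling wave has been conjugated, and $C$ has been scaled so that $f$ stands for the product $fh_2$ of \cite{Ri95}. The field $C$ and the group velocity $s$ are real, and $\alpha,\delta>0$. The other coefficients are complex, with $\re d>0$, $\re a<0$ and $\re g\le0$. The cross-coupling $g$ ranges over an arbitrary bounded set. The Green's function of $\alpha-\delta\partial_x^2$ is $G=e^{-\kappa|x|}/(2\delta\kappa)$, where $\kappa=\sqrt{\alpha/\delta}$.

The starting point is a pulse of the CGL. With its frequency absorbed in $\im a$, this is an even, decaying solution $U\ne0$ of $dU''+N(|U|^2)U=0$. Let $L$ be the linearization about $U$, a real-linear operator, and put $\ip uv=\re\int\bar uv\,dx$. I assume that the pulse is {\it stable} in the following sense: the eigenvalue $0$, with eigenfunctions $U'$ and $iU$, has algebraic multiplicity two, and the rest of the spectrum lies in the open left half-plane. The adjoint of $L$ then has an odd null vector $\Psi$ and an even one $\Psi_0$, normalized by $\ip\Psi{-U'}=\ip{\Psi_0}{iU}=1$. These functions, $U$, and all their derivatives are $O(e^{-k|x|})$, where $k=\re\sqrt{-a/d}>0$.

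Define
\begin{equation}
\rho=|U|^2,\qquad W=\bar\Psi U,\qquad P(x)=\int_x^\infty W\,dy,\qquad Q=P*\rho,\qquad R=G*Q .
\end{equation}
The odd function $W$ measures the drift caused by a local change of $a$. The functions $P$, $Q$ and $R$ are even. The force between two pulses will turn out to be $F=K+J$, where
\begin{align}
K(D)&=-\re\Bigl[f\int W(x)\,(G*\rho)'(x+D)\,dx\Bigr]=-\re\bigl[fR''(D)\bigr],\label{e:K}\\
J(D)&=\re\Bigl[g\int W(x)\,\rho(x+D)\,dx\Bigr]=\re\bigl[gQ'(D)\bigr].\label{e:J}
\end{align}
Here $D=x_A-x_B$ is the signed distance between the pulses, so $D>0$ for TT-pairs and $D<0$ for HH-pairs. The part $J$ is odd and treats the two orientations alike. The part $K$ is even, so it is attractive for one orientation wherever it is repulsive for the other.

For $q=(x_A,\theta_A,x_B,\theta_B)$ let $Z(q)$ be the superposition
\begin{equation}
A=e^{i\theta_A}U(x-x_A),\qquad B=e^{i\theta_B}U(x-x_B),\qquad C=G'*(|A|^2-|B|^2).
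\end{equation}
The small quantities of the theory are
\begin{equation}
\eps(D)=|f|+|g|e^{-k|D|},\qquad
\eta(D)=\begin{cases}|f|e^{-\kappa|D|}+|g|e^{-k|D|},&\kappa<k,\\ \eps(D),&\kappa\ge k.\end{cases}
\end{equation}

\begin{theorem}\label{t:law}
Fix a sufficiently large constant $\sigma_0$. Let $\ell=0$ or $\ell\ge2$, let $\eps=\eps(\ell)$ be sufficiently small, and let $|s|\le\sigma_0\eps$.

(a) A single $A$-pulse drifts with velocity $v=(1+O(|f|))(s-s_0)$, where $s_0=K(0)+O(|f|^2)$.

(b) In the region $|D|\ge\ell$, Eqs.~(\ref{e:A})--(\ref{e:C}) have a locally invariant Lipschitz manifold of pairs $Z(q)+O(\eps)$. It attracts an $H^1$-neighborhood of size independent of $\eps$: each solution starting there approaches a solution on the manifold exponentially, as long as both stay in the region. On the manifold $x_A+x_B$ is constant and
\begin{equation}
\dot D=\bigl(2+O(\eps)\bigr)\bigl(s-S(D)\bigr).\label{e:law}
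\end{equation}

(c) The function $S$ is of class $C^2$, does not depend on $s$ or $\ell$, and satisfies
\begin{equation}
|S-s_0+F|+|S'+F'|=O\bigl(\eps(D)\eta(D)\bigr),\qquad |S''+F''|=O\bigl(\eps(D)^2\bigr).\label{e:S}
\end{equation}
\end{theorem}

For small $g$ one can take $\ell=0$, so that all distances are covered. From now on a pair means a state on the manifold. The stationary pairs are the solutions of $S(D)=s$. They are unstable if $S'(D)<0$. If $S'(D)>0$ they are exponentially stable solutions of the full equations, up to a translation and two phase shifts, and I call them stable. A stable pair is bound {\it against its drift} if $D$ and $s-s_0$ have the same sign.

\medskip
\pf The method is the usual one of projection on adjoint modes and invariant manifolds \cite{He81,Ei02,ZeMi09}. The estimates have to be uniform in $D$ and must allow for a $g$ that is not small.

{\it Step 1: the linear problem.} Let
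\begin{equation}
\tilde Lu=Lu+\ip\Psi uU'-\ip{\Psi_0}u\,iU,\qquad L_D=\tilde L+g\rho(x+D).
\end{equation}
In $\tilde L$ the two neutral eigenvalues have been moved to $-1$. Since $\tilde L$ is sectorial, $e^{t\tilde L}$ decays exponentially on $L^2$. I claim that $e^{tL_D}$ does so too, uniformly, when $|g|e^{-k|D|}$ is small. For small $g$ this follows by perturbation, so let $|D|$ be large.

Put $L_1=d\partial_x^2+a+g\rho(x+D)$. Because $\re g\le0$, one has $\|e^{tL_1}\|\le e^{t\re a}$. Choose $t_1$ such that $e^{t_1\tilde L}$ and $e^{t_1L_1}$ have norm at most $1/8$. Take a cutoff $0\le\chi\le1$ that equals $1$ for $|x|<|D|/3$ and $0$ for $|x|>2|D|/3$, with $\chi',\chi''=O(1/|D|)$. Suppose $\partial_tu=L_Du$. Both $\tilde L-d\partial_x^2-a$ and $\rho$ are exponentially localized. Hence $\chi u$ and $(1-\chi)u$ evolve with $\tilde L$ and $L_1$, respectively, up to a forcing of $L^2$-norm $O(\|u\|_{H^1}/|D|)$. The energy estimate gives $\int_0^{t_1}\|u\|_{H^1}dt=O(\|u(0)\|)$. Therefore $\|e^{t_1L_D}\|\le1/4+O(1/|D|)$, which proves the claim.

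It follows that $L_D^{-1}:L^2\to H^2$ is uniformly bounded. Moreover
\begin{equation}
\ip\Psi{L_Du}=-\ip\Psi u+O(\eps(D)\|u\|),\label{e:proj}
\end{equation}
and the same holds for $\Psi_0$. Consider the problem $L_Du-s_1U'=\phi$, $\ip\Psi u=0$, with unknowns $u$ and $s_1$. Inserting $u=L_D^{-1}(\phi+s_1U')$ in (\ref{e:proj}) shows that it has a unique solution, with
\begin{equation}
\|u\|_{H^2}=O(\|\phi\|),\qquad s_1=\ip\Psi\phi+O(\eps(D)\|\phi\|).\label{e:lin}
\end{equation}
This remains true if the operator is changed by $O(\eps(D))$ as a map $H^2\times\mathbb R\to L^2$.

{\it Step 2: stationary states.} In this step $\eps$ and $\eta$ are evaluated at $D$. Seek a pair with amplitudes $e^{i\omega t}A(x)$ and $e^{i\omega t}A(-x-D)$. Fix position and phase by $\ip\Psi A=0$ and $\omega=\ip{\Psi_0}{A-U}$. Eliminating $C$ gives
\begin{gather}
dA''-sA'+\bigl(N(|A|^2)-i\omega+fG'*|A|^2\bigr)A+\Gamma(A,D)=0,\label{e:stat}\\
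\Gamma(A,D)(x)=\bigl(fG'*|A|^2+g|A|^2\bigr)(-x-D)\;A(x).
\end{gather}

Without $\Gamma$, this equation describes a single pulse at rest. The implicit function theorem and (\ref{e:lin}) give a solution $A_0=U+O(|f|)$ with $s_0=K(0)+O(|f|^2)$. For any $0<k'<k$ the same argument works with the weight $\cosh k'x$, which does not change the Fredholm index or the kernel of $L$. Thus $A_0-U$ and its derivative are $O(|f|e^{-k'|x|})$.

For a pulse with velocity $v$, replace $s$ by $s-v$ and $G$ by the Green's function of $\alpha-v\partial_x-\delta\partial_x^2$. One obtains $s-v=\Sigma(v,f)$, where $\Sigma$ is smooth, $\Sigma(v,0)=0$ and $\Sigma(0,f)=s_0$. This proves (a).

The full left side of (\ref{e:stat}) is a $C^2$ map of $(A,s,D)\in H^2\times\mathbb R^2$ into $L^2$. It is $O(\eps)$ at $(A,s)=(U,0)$. Within $O(\eps)$ of this point, its derivative in $(A,s)$ differs by $O(\eps)$ from the operator inverted in (\ref{e:lin}). The contraction principle gives a solution $(A,S(D))=(U,0)+O(\eps)$, which is $C^2$ in $D$.

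Two properties of $\Gamma$ are needed. First, let $j\le2$ and $A=U+O(\eps)$. The derivative of $\partial_D^j\Gamma$ with respect to $A$ is then $O(1)$, and it is $O(\eps)$ after taking the product with $\Psi$. Indeed, its only term that is not $O(\eps)$ is multiplication by $g\rho^{(j)}(x+D)$. Second, $\ip\Psi{\Gamma(U,D)}=F(D)$, and for $j=0,1$
\begin{equation}
\|\partial_D^j\Gamma(A_0,D)\|=O(\eta),\qquad \ip\Psi{\partial_D^j\Gamma(A_0,D)}=F^{(j)}(D)+O(\eps\eta).\label{e:gam}
\end{equation}
For $\kappa\ge k$ this follows from the first property. For $\kappa<k$ choose $\max(\kappa,k/2)<k'<k$. The $f$-term then has norm $O(|f|e^{-\kappa|D|})$, and the $g$-term has norm $O(|g|e^{-k|D|}+|fg|e^{-k'|D|})$. Replacing $A_0$ by $U$ changes their products with $\Psi$ by $O(|f|^2e^{-\kappa|D|})$ and $O(|fg|e^{-k|D|})$, respectively. This gives (\ref{e:gam}).

Now $(A_0,s_0)$ solves (\ref{e:stat}) up to the residual $\Gamma(A_0,D)$. Apply (\ref{e:lin}) to the derivative averaged over the segment from $(A_0,s_0)$ to $(A,S)$. It gives $A-A_0=O(\eta)$ and $S-s_0=-F+O(\eps\eta)$. Differentiating (\ref{e:stat}) in $D$ and using the two properties gives $\partial_DA=O(\eta)$ and $S'=-F'+O(\eps\eta)$. After a second differentiation the inhomogeneous terms have norm $O(\eps)$, and their product with $\Psi$ is $F''+O(\eps^2)$. This proves (\ref{e:S}).

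{\it Step 3: dynamics.} Now $\eps=\eps(\ell)$. Write the ECGL as $\partial_tu={\cal F}(u)$. Let $\Psi_j(q)$ be the copies of $\Psi$ and $\Psi_0$ that are shifted and rotated with the two pulses, so that $\ip{\Psi_i}{\partial_{q_j}Z}=\delta_{ij}$. Put $u=Z(q)+w$ and fix this splitting by prescribing the motion of $q$:
\begin{align}
\dot q_j&=z_j\equiv\ip{\Psi_j(q)}w,\label{e:q}\\
\partial_tw&={\cal F}(Z+w)-\sum_jz_j\partial_{q_j}Z\equiv{\cal L}(q)w+Y(q)+n(q,w),\label{e:w}
\end{align}
where $Y={\cal F}(Z)$. If $\ell>0$, multiply $g$ in this system by a smooth cutoff that equals $1$ for $|D|\ge\ell$ and $0$ for $|D|\le\ell-1$. Append $\sigma=s/\eps$ to $q$ as a fifth, constant coordinate.

The operator $\cal L$ is chosen block triangular. Its diagonal consists of shifted and rotated copies of $L_D$ and $L_{-D}$, and of $\delta\partial_x^2-\alpha$. Its off-diagonal part contains the other linear terms of the $C$-equation. By Step 1 and parabolic smoothing, $e^{t\cal L}$ has norm $O(e^{-\beta t})$ on $H^1$ and $O(t^{-1/2}e^{-\beta t})$ from $L^2$ to $H^1$, with a uniform $\beta>0$. Measure $w$ in $H^1$, and $Y$ and $n$ in $L^2$. Then $Y=O(\eps)$ and $n=O(\eps\|w\|+\|w\|^2)$. Their $q$-derivatives obey the same bounds, and $\partial_wn=O(\eps+\|w\|)$.

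Fix $\tau$ with $\|e^{\tau\cal L}\|\le1/4$, and let $(q,w)\mapsto(\hat q,\hat w)$ be the time-$\tau$ map. Apply Duhamel's formula, with $\cal L$ frozen at the initial $q$, to the system and to its variational equation. This gives constants $M_0$ and $r_0$ such that, for $M_0\eps\le r\le r_0$, the map preserves the tube $\|w\|\le r$ and satisfies there
\begin{equation}
\partial_q\hat q=1+O(r),\qquad \partial_w\hat q=O(1),\qquad \partial_q\hat w=O(r),\qquad \|\partial_w\hat w\|\le1/3 .
\end{equation}
Consider graphs $w=h(q)$ in the tube with Lipschitz constant $M_1r$, where $M_1$ is large and $r_0$ is then taken small. On such a graph $q\mapsto\hat q$ is a small Lipschitz perturbation of the identity. The image is therefore a graph $\hat h$. Its Lipschitz constant is at most $(O(r)+M_1r/3)/(1-O(M_1r))\le M_1r$. For any point of the tube,
\begin{equation}
\|\hat w-\hat h(\hat q)\|\le\bigl(\tfrac13+O(M_1r)\bigr)\|w-h(q)\|\le\tfrac12\|w-h(q)\|.
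\end{equation}
Thus $h\mapsto\hat h$ is a contraction. Taking $r=M_0\eps$ shows that its fixed point $h$ is $O(\eps)$ in the Lipschitz norm. Taking $r=r_0$ shows that this graph attracts the large tube and consists of all complete orbits in it. It is therefore invariant under the flow and under the symmetries.

Let $\varphi$ be the map of $q$ induced on the graph. Any orbit in the tube has $q_{n+1}=\varphi(q_n)+O(2^{-n}\|w_0-h(q_0)\|)$, and $\varphi^{-1}$ has Lipschitz constant $1+O(\eps)$. Hence $\varphi^{-n}(q_n)$ converges. The orbit on the graph that starts at the limit is approached with an error $O(2^{-n}\|w_0-h(q_0)\|)$.

By translation and phase symmetry, the $z_j$ on the graph depend only on $D$ and $s$. The symmetry $x\to-x$, $A\leftrightarrow B$ gives $\dot x_B=-\dot x_A$. Put $y_j=\ip{\Psi_j}Y$. Differentiating (\ref{e:q}) and using (\ref{e:proj}) shows that on the graph
\begin{equation}
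\frac{d}{dt}(z_j-y_j)=-(z_j-y_j)+e_j(q),
\end{equation}
where $e_j$ is $O(\eps^2)$ in the Lipschitz norm. Thus $z_j-y_j=\int_{-\infty}^0e^te_j(q(t))\,dt$. The flow of $q$ has Lipschitz constant $e^{O(\eps)|t|}$, so $z_j-y_j$ is also $O(\eps^2)$ in that norm. Since $y_1=s-K(0)+F(D)$, every difference quotient of $\dot D=2z_1$ with respect to $s$ equals $2+O(\eps)$. Finally, the solution found in Step 2 is a complete orbit of (\ref{e:q}),(\ref{e:w}) with $w=O(\eps)$. It lies on the graph, so $\dot D=0$ at $s=S(D)$. This proves (\ref{e:law}).
\epf

The concentration enters (\ref{e:K}) through the second derivative of an even, decaying function. This implies the sum rule
\begin{equation}
\int_0^\infty K(D)\,dD=0.\label{e:sum}
\end{equation}
By Theorem~\ref{t:law}(a), the value $K(0)$ is the amount by which the mode slows down a single pulse. The reason is that the concentration fields of two coinciding pulses cancel. If $\kappa<k$, the form of $G$ and the relation $R''=\kappa^2R-Q/\delta$ also give the tail
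\begin{equation}
\begin{gathered}
K(D)=-K_\infty e^{-\kappa|D|}+O(|f|e^{-k|D|}),\\
K_\infty=\frac1{2\delta}\re\Bigl[f\int W\sinh\kappa x\,dx\Bigr]\int\rho\cosh\kappa x\,dx .
\end{gathered}\label{e:tail}
\end{equation}
This expansion may be differentiated.

\begin{theorem}\label{t:bind}
Let $U$ be any stable pulse. Let $(f,g)=\eps(f_1,g_1)$, with fixed complex $f_1,g_1$ and sufficiently small $\eps>0$. Suppose that the concentration mode slows down a single pulse, $K(0)>0$.

(a) If $F<0$ for some $D>0$, then $s_{max}\equiv\max_{D\ge0}S$ satisfies
\begin{equation}
s_{max}-s_0=-\min_{D>0}F(D)+O(\eps^2)>0,
\end{equation}
and $S(0)<s_0$. A stable TT-pair exists for an open set of values of $s$ of full measure in $(S(0),s_{max})$. For $s>s_{max}$ all TT-pairs separate. The condition on $F$ holds whenever $|g_1/f_1|$ is small enough. It holds for every $g_1$ if $\kappa<k$ and $K_\infty>0$.

(b) Let $\kappa<k$ and $K_\infty>0$. If $F'(D)>0$ at every $D\le0$ with $F(D)\ge0$, then all stationary HH-pairs with $s\le s_0$ are unstable.
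\end{theorem}

\pf If $K(0)>0$, the sum rule forces $K$ to be negative at some $D>0$. So is $F$ if $|g_1/f_1|$ is small. If $\kappa<k$ and $K_\infty>0$, then $F<0$ for all large $|D|$, since $J=O(|g|e^{-k|D|})$.

The function $F/\eps$ does not depend on $\eps$, vanishes at infinity, and is positive at $0$. Hence (\ref{e:S}) gives the statements on $S(0)$ and $s_{max}$. By Sard's theorem almost every $s$ between them is a regular value of $S$. For such an $s$, the smallest $D>0$ with $S(D)=s$ has $S'(D)>0$, and this root persists for nearby $s$. For $s>s_{max}$, (\ref{e:law}) shows that $D\to\infty$.

For $\kappa<k$, (\ref{e:S}) says that $(s_0-S)/\eps\to F/\eps$ in the norm
\begin{equation}
\|\phi\|_\kappa=\sup_D\Bigl[e^{\kappa|D|}\bigl(|\phi|+|\phi'|\bigr)+|\phi''|\Bigr].\label{e:norm}
\end{equation}
In case (b) it follows that $S>s_0$ outside a fixed compact interval. On the part $D\le0$ of that interval, $\max(-F,F')/\eps$ has a positive lower bound. So $S>s_0$ or $S'<0$ at each of its points.
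\epf

The criterion in (a) is sharp to first order: if $F\ge0$ for all $D>0$, then (\ref{e:S}) allows binding against the drift only in a range of $s$ of width $O(\eps^2)$. The case $K(0)<0$ is covered by the symmetry $(x,C,s,f)\to(-x,-C,-s,-f)$, which reverses $D$. Under the mirrored conditions, a mode that {\it accelerates} the pulse binds HH-pairs.

To verify the hypotheses one needs a stable pulse and its function $W$. I take the strongly dispersive family
\begin{equation}
d=i+\mu,\qquad a=-i-\lambda\mu,\qquad c=2i+c_1\mu,\qquad p=-\tfrac{15}2b\mu,\qquad 0<\lambda<4b,\label{e:fam}
\end{equation}
with small $\mu>0$ and a real $c_1$ to be determined. Write $U_0=\sech x$, $\rho_0=U_0^2$ and $T=\tanh x$. The pulse solves $U''+M(|U|^2)U=0$, where
\begin{equation}
M=N/d=-1+2\rho+i\mu m+O(\mu^2),\qquad m=\lambda-1+(2-c_1)\rho+\tfrac{15}2b\rho^2 .
\end{equation}
Set $\im U=\mu u_1$ and divide the imaginary part of the equation by $\mu$. On even functions $\partial_x^2-1+6\rho_0$ is invertible, while the kernel and cokernel of $L_-=\partial_x^2-1+2\rho_0$ are spanned by $U_0$. Fix the phase by $\int u_1U_0\,dx=0$ and treat $c_1$ as an unknown. The implicit function theorem gives $U$ and $c_1$ as analytic functions of $\mu$, in spaces with any weight $\cosh k'x$, $0<k'<1$. At $\mu=0$,
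\begin{equation}
L_-u_1=-mU_0,\qquad \int m\rho_0\,dx=0,\qquad c_1=\tfrac12(1+3\lambda+12b).\label{e:u1}
\end{equation}

The stability of this pulse is due to Kapitula and Sandstede. Four eigenvalues of $L$ are $O(\mu)$. By Theorem 1.1 of \cite{Ka98}, two of them are zero and the other two are negative when $0<\lambda<4b$. All other eigenvalues $\zeta$ with $\re\zeta\ge0$ are excluded by the argument of \cite{KaSa98}, which is short in this case.

The eigenvalue problem has the form $y''=(\operatorname{diag}(\nu_1^2,\nu_2^2)-V)y$. Here $\nu_1^2=(\zeta-a)/d$, $\nu_2^2=(\zeta-\bar a)/\bar d$, $\re\nu_j>0$, and $V$ is even and exponentially decaying. Its integral form gives $\min_j|\nu_j|=O(\|V\|_{L^1})$, so $\zeta$ is bounded. By the gap lemma \cite{KaSa98}, the Evans functions for odd and even $y$ are analytic in $(\nu_1,\nu_2,\mu)$ up to and across $\re\nu_j=0$. At $\mu=0$ one has the explicit solutions $e^{-\nu_1x}((\nu_1+T)^2,-\rho_0)$ and $e^{-\nu_2x}(-\rho_0,(\nu_2+T)^2)$ \cite{Kaup90}. They show that the two Evans functions are nonvanishing multiples of $\zeta^2$ and $\nu_1\nu_2\zeta^2$. The simple zeros at $\nu_j=0$ move by $O(\mu)$ in $\nu_j$. At these zeros, therefore, $\re\zeta=-\lambda\mu+O(\mu^2)<0$.

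The real part of $W$ depends on the first corrections to the soliton and to the adjoint mode. This corresponds to Riecke's observation that the drift of a single pulse requires second-order perturbation theory \cite{Ri96}. The function $\bar d\Psi$ is a real multiple of an odd solution $\Phi$ of
\begin{equation}
\Phi''+\bar M\Phi+2U\re\bigl(\bar\Phi M'(\rho)U\bigr)=0.\label{e:adj}
\end{equation}
On odd functions this operator is Fredholm with a one-dimensional kernel for all small $\mu$, including $\mu=0$. Thus $\Phi$ can be chosen analytic in $\mu$ in the same weighted spaces, with $\re\Phi=-U_0'+O(\mu)$ and $\im\Phi=\mu\psi+O(\mu^2)$. In what follows $u_1$ and $m$ are evaluated at $\mu=0$. The imaginary part of (\ref{e:adj}) and the derivative of the first equation in (\ref{e:u1}) read
\begin{equation}
L_-\psi=-mU_0'+4U_0U_0'u_1,\qquad L_-u_1'=-(mU_0)'-4U_0U_0'u_1 .
\end{equation}
Their sum is $L_-(\psi+u_1')=-(m\rho_0)'/U_0$. Since $L_-(U_0z)=(\rho_0z')'/U_0$, both this equation and (\ref{e:u1}) can be integrated:
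\begin{equation}
\psi+u_1'=-U_0\int_0^xm\,dy,\qquad U_0u_1'-U_0'u_1=-\int_0^xm\rho_0\,dy .
\end{equation}
With $1/d=-i+\mu+O(\mu^2)$ one finds, up to $O(\mu^2)$,
\begin{align}
\re\frac{\bar\Phi U}d&=-\mu(U_0U_0'+U_0'u_1+U_0\psi)=\mu\Bigl[\rho_0T+\rho_0\int_0^xm\,dy-\int_0^xm\rho_0\,dy\Bigr],\\
-\re\int\frac{\bar\Phi U'}d\,dx&=\mu\int\bigl[U_0'^2+U_0'(\psi+u_1')\bigr]dx=\tfrac23\mu .
\end{align}
The last equality uses $\int m\rho_0\,dx=0$. The quotient of the two left sides is $\re W$. Inserting $m=(\lambda-1)(1-\frac32\rho_0)+b(\frac{15}2\rho_0^2-6\rho_0)$ gives, as $\mu\to0$,
\begin{equation}
\re W\to W_0=\tfrac32\rho_0\bigl[T+(\lambda-1)(x-T)-bT^3\bigr],\qquad \mu\im W\to-\tfrac32\rho_0T.\label{e:W0}
\end{equation}
For real $f$ and $g$ only $\re W$ enters the force. If $\kappa<1$, the weighted convergence shows that $F$ tends, in the norm (\ref{e:norm}), to the force computed from $W_0$ and $\rho_0$.

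\begin{theorem}\label{t:all}
Consider the family (\ref{e:fam}) with $\kappa<1$. Let $(f,g)=\eps(f_1,g_1)$ with fixed real $f_1>0>g_1$. Take $\mu$, and then $\eps$, sufficiently small.

(a) If $1\le\lambda<4b\le4$, TT-pairs are bound against their drift as in Theorem~\ref{t:bind}(a). If also $|g_1|/f_1$ exceeds a constant depending only on $\lambda,b,\alpha,\delta$, no HH-pair is stable for $s\le s_0$.

(b) Let $\lambda=1$ and $b=1/2$. For every ratio $g_1/f_1$ the function $S$ has exactly three critical points, $D_1<0<D_2<D_3$. They are nondegenerate, and
\begin{equation}
s_{min}\equiv S(D_2)\;<\;s_0\;<\;s_{max}=S(D_3)\;<\;s_{HH}\equiv S(D_1).
\end{equation}
A stable HH-pair exists if and only if $s_0<s<s_{HH}$. A stable TT-pair exists if and only if $s_{min}<s<s_{max}$. Each is unique up to translation and phase shifts.
\end{theorem}

\pf The properties of $F$ established below are open in the norm (\ref{e:norm}). It is thus enough to check them for $W=W_0$ and $\rho=\rho_0$.

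(a) For these coefficients $W_0>0$ on $x>0$. Both $\rho$ and $G*\rho$ are even and strictly decreasing on $x>0$. Hence (\ref{e:K}) and (\ref{e:tail}) give $K(0)>0$ and $K_\infty>0$, and Theorem~\ref{t:bind}(a) applies. Also $Q''(0)=\int W_0\rho'\,dx<0$, and
\begin{equation}
Q'(D)=\int_0^\infty W_0(x)\bigl[\rho(x+D)-\rho(x-D)\bigr]dx<0\qquad(D>0).
\end{equation}
So $J$ has the sign of $D$. Choose $D_K$ such that $K<0$ for $|D|\ge D_K$. Then $F<0$ for $D\le-D_K$. On $[-D_K,0]$ one has $J\le-\mathrm{const}\,|gD|$, so $F\ge0$ requires $|D|=O(f/|g|)$. If $|g|/f$ is large, $F'=gQ''+O(f)$ is positive at such points. Theorem~\ref{t:bind}(b) applies.

(b) Now $P=\frac38\rho+\frac3{16}\rho^2=\frac1{32}(16-\partial_x^2)\rho$. The Fourier transform of $\rho$ is $\pi\xi/\sinh(\pi\xi/2)$, and therefore
\begin{equation}
\hat R(\xi)=\frac2\alpha\,\frac{1+\xi^2/16}{1+\xi^2/\kappa^2}\prod_{n=1}^\infty\Bigl(1+\frac{\xi^2}{4n^2}\Bigr)^{-2}.
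\end{equation}
The numerator cancels against one factor with $n=2$. Thus $\hat R$ is a constant times a product of factors $(1\pm i\xi/\nu)^{-1}$ with $\nu>0$. In other words, $R$ is a P\'olya frequency function in the sense of Schoenberg \cite{Sc51}. It is positive and analytic.

I use the classical consequence that $\Pi(\partial_D)R$ has at most $j$ sign changes for any real polynomial $\Pi$ of degree $j$. To see this, note that it holds with a Gaussian in place of $R$. Solving $y\pm y'/\nu=\phi$ for a decaying $y$ does not increase the number of sign changes, by Rolle's theorem applied to $e^{\pm\nu D}y$. Pointwise limits do not increase it either. Include more and more factors, and then let the width of the Gaussian tend to zero.

Since $Q=(\alpha-\delta\partial_D^2)R$,
\begin{equation}
F=(g\alpha\,\partial_D-f\,\partial_D^2-g\delta\,\partial_D^3)R .
\end{equation}
For any real $t$, the function $F'+tR$ thus has at most four sign changes, and $F''+tR$ has at most five. By (a), $F(0)>0$ and $F\sim-K_\infty e^{-\kappa|D|}$ at both ends, and this asymptotic form may be differentiated. So $F'$ has an odd number of sign changes, and at least three. It therefore has exactly three. As $F'$ vanishes at infinity, $F''$ has at least four.

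A multiple zero of $F'$ would be a zero of even order of $F'$ or of $F''$. Adding $tR$, with a small $t$ of suitable sign, would then create two more sign changes and violate one of the two bounds. Hence $F$ has exactly three critical points, all nondegenerate: minima at $D_1$ and $D_3$, where $F<0$, and a maximum at $D_2$, where $F>0$.

From $F(0)>0$ and $F'(0)=gQ''(0)>0$ it follows that $D_1<0<D_2$. Finally $F(-D_3)=F(D_3)-2J(D_3)<F(D_3)$, so $D_1$ is the lower of the two minima. These properties pass to $s_0-S$. The stable branches, on which $S'>0$, are $D<D_1$ and $D_2<D<D_3$, and $S(\pm\infty)=s_0$.
\epf

Part (b) has the asymmetry seen in the experiments \cite{Ko91a}. With (\ref{e:law}) it also decides the collisions of pulses that start far apart. In a head-on collision ($s>s_0$) the pulses come to rest as an HH-pair if $s\le s_{HH}$, and otherwise pass through each other. In a tail-on collision ($s<s_0$) they form a TT-pair if $s\ge s_{min}$, and otherwise pass through each other. The three thresholds are saddle-node bifurcations.

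This picture does not require exact tuning. A stable pulse persists, with adjusted frequency, under small changes of $d,a,c,p$, and $F$ changes continuously in the norm (\ref{e:norm}). The conclusions of Theorem~\ref{t:all} therefore hold on an open set of complex coefficients.

The preference for TT-pairs is, however, not a consequence of $f>0$ alone. By (\ref{e:W0}), the limits of $K(0)$ and $K_\infty$ are affine functions of $b$ with negative slope. For large $b$ both are negative. The mirrored form of Theorem~\ref{t:bind}(a) then gives HH-pairs bound against their drift, for any real $f_1>0>g_1$, although the growth rate is still enhanced behind each pulse. That a single pulse can be accelerated in this way was found in \cite{Ri96}. The sum rule shows the consequence for pairs.

In the simulations of \cite{Ri95} the cross-coupling is strong, $g=-10$. I therefore now keep $g$ fixed and let only $f$ be small. Suppose that $a/d$ is real, so that the tails of the pulse do not oscillate. As $x\to\infty$, one then has $\rho=\rho_\infty e^{-2kx}+O(e^{-4kx})$ and $W=W_\infty e^{-2kx}+O(e^{-4kx})$. The integrand of (\ref{e:J}) is nearly constant between the pulses, which gives
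\begin{equation}
J(D)=J_\infty De^{-2k|D|}+O(e^{-2k|D|}),\qquad J_\infty=-\rho_\infty\re(gW_\infty).\label{e:Jtail}
\end{equation}
Replacing $\rho$ by its derivatives shows that this expansion may be differentiated.

\begin{theorem}\label{t:strong}
Let $U$ be a stable pulse with $a/d$ real, and let $\kappa<k$. Fix $g$, of any size, with $J_\infty>0$. Let $f\to0$ along a ray on which $K_\infty>0$. There is an $\ell$, independent of $f$, such that $S(\ell)<s_0<S(-\ell)$ and the following holds in the region $|D|>\ell$.

A stable HH-pair exists if and only if $s_0<s<S(-\ell)$. A stable TT-pair exists if and only if $S(\ell)<s<s_{max}$, where $s_{max}=\max_{D\ge\ell}S$ and
\begin{equation}
s_{max}-s_0\sim\Bigl(1-\frac\kappa{2k}\Bigr)K_\infty
\left[\frac{\kappa(2k-\kappa)K_\infty}{2kJ_\infty\ln(1/|f|)}\right]^{\kappa/(2k-\kappa)}.\label{e:window}
\end{equation}
At $s=s_0$ every TT-pair in the region converges to the stable one, whose distance is asymptotic to $\ln(1/|f|)/(2k-\kappa)$.

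The hypotheses hold for the family (\ref{e:fam}) with $\lambda=1$, $1/4<b<1$, $\kappa<1$, small $\mu$ and real $f>0$, for every $g\ne0$ with $\re g\le0$ and $\im g\le0$.
\end{theorem}

\pf The first error in (\ref{e:S}) is $O(|f|^2e^{-\kappa|D|}+|f|e^{-k|D|}+e^{-2k|D|})$. With (\ref{e:tail}) and (\ref{e:Jtail}) this gives
\begin{equation}
S(D)-s_0=K_\infty e^{-\kappa|D|}(1+\vartheta_1)-J_\infty De^{-2k|D|}(1+\vartheta_2),\qquad \vartheta_{1,2}=O(|f|+1/|D|).\label{e:far}
\end{equation}
The same formula holds for $S'$, with the two leading terms differentiated. The effects of higher order in $g$ are negligible here because they lack the factor $D$. Choose $\ell$ large. For $D\le-\ell$ both terms are positive and increasing, so $S>s_0$ and $S'>0$. Since $S(-\infty)=s_0$, this settles the HH-pairs.

Let $D_0$ be the large root of $J_\infty De^{-2kD}=K_\infty e^{-\kappa D}$, and let $\Lambda$ be the common value of the two sides. Then
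\begin{equation}
D_0\sim\frac{\ln(1/|f|)}{2k-\kappa},\qquad \Lambda=K_\infty\Bigl(\frac{K_\infty}{J_\infty D_0}\Bigr)^{\kappa/(2k-\kappa)} .
\end{equation}
For $D\ge\ell$ the ratio of the second leading term in (\ref{e:far}) to the first decreases exponentially. Thus $S(\ell)<s_0$, and all zeros of $S-s_0$ and of $S'$ lie within a bounded distance of $D_0$. Since $\kappa<k$, one has $|f|=o(e^{-kD_0})$. In that range, therefore, $\eps(D)^2=O(\Lambda/D_0)$. By (\ref{e:S}),
\begin{equation}
\frac{S(D_0+y)-s_0}\Lambda\to e^{-\kappa y}-e^{-2ky}
\end{equation}
in $C^2$ on bounded intervals. The limit has one zero, which is simple. It has one critical point, a nondegenerate maximum of height $(1-\kappa/2k)(\kappa/2k)^{\kappa/(2k-\kappa)}$. So on $D\ge\ell$ the function $S-s_0$ has exactly one zero and one critical point. The statements on TT-pairs now follow from (\ref{e:law}).

In the family (\ref{e:fam}), $\lambda=1$ gives $a=-d$ and $k=1$ exactly. Then $U=\frac12e^{-|x|}*[(M+1)U]$ with $M+1=O(\rho)$, and (\ref{e:adj}) gives a similar formula for $\Phi$. The tail coefficients of $U$ and $\Phi$ are thus analytic in $\mu$, and (\ref{e:W0}) extends to them:
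\begin{equation}
\rho_\infty\to4,\qquad \re W_\infty\to6(1-b),\qquad \mu\im W_\infty\to-6 .
\end{equation}
This gives $J_\infty>0$ for the stated $g$. The inequality $K_\infty>0$ was shown in the proof of Theorem~\ref{t:all}(a).
\epf

In conclusion, the orientation-dependent binding seen in experiments \cite{Ko91a} and simulations \cite{Ri95} has been proved to occur in the extended Ginzburg-Landau equations, and the bound pairs are nonlinearly stable. One function, $K$, gives both the slow-down of a single pulse and the concentration force between two. For weak cross-coupling the range of binding against the drift is of first order in the couplings. For strong cross-coupling it is of order $|f|^{2k/(2k-\kappa)}$ up to a logarithm, and so is small compared with the slow-down. This agrees with the weakness of the observed attraction.

All results are asymptotic in $f$, and they do not certify the particular coefficients simulated in \cite{Ri95}. They also do not cover the collapse of a pair that is compressed too strongly \cite{Ko91a,IiNi05}. There the pulses overlap at finite $g$, and their amplitudes would have to be kept as dynamical variables along with their distance.

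\end{document}
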